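\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A Min-Max Theorem for Directed Maximum Leaf Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An out-branching has a non-leaf in every vertex cut, so disjoint cuts are an obstruction to having many leaves. We prove that in digraphs of large minimum in-degree they are essentially the only one. If a rooted digraph of order $n$ and minimum in-degree $d$ has at most $\nu$ disjoint cuts, then it has an out-branching in which at most $\nu+\frac{\ln(d+1)+4}{d+1}\,n$ vertices other than the root are non-leaves. Such an out-branching can be found in polynomial time, and the error term is asymptotically best possible. As a consequence, for every $\kappa\ge2$ we determine the fraction of leaves that can be guaranteed in $\kappa$-connected digraphs of minimum in-degree $d$. It is $(1-\frac1\kappa)(1-(1+o(1))\frac{\ln d}{d})$. We also show that the bound known for undirected graphs holds, up to the second-order term, for all connected Eulerian digraphs.
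\end{abstract}

\section{Introduction}

A connected graph of large minimum degree has a spanning tree in which almost all vertices are leaves. Bounds of this kind were proved by Kleitman and West \cite{KW}, Griggs and Wu \cite{GW}, and Caro, West and Yuster \cite{CWY}. Alon \cite{Alon23} showed that for order $n$ and minimum degree $d$ there is a spanning tree with at most
\[
\eta_d\,n\ \mbox{ non-leaves, where }\ \eta_d=\frac{\ln(d+1)+4}{d+1}.
\]
This is asymptotically tight \cite{Alon90}. For recent work on small $d$ see \cite{Jah}.

The directed problem was introduced by Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{AFGKS}. An {\em out-branching} of a digraph $D$ is a spanning tree whose arcs all point away from a root. Its {\em leaves} are the vertices of out-degree zero, and its other vertices are {\em internal}. Write $\ell_s(D)$ for the largest number of leaves in an out-branching of $D$. It is shown in \cite{AFGKS} that strong digraphs of minimum in-degree at least $3$ satisfy $\ell_s(D)\ge(n/2)^{1/5}-1$. The right order of magnitude turned out to be $\sqrt n$ \cite{AFGKS2,BD}. Daligault and Thomass\'e \cite{DT} showed that the bound becomes linear, namely about $n/6$, in $2$-connected digraphs. They also gave a $92$-approximation algorithm for general digraphs, which is the ratio still quoted in \cite{KPSXZ}. For undirected graphs the ratio is now below $3/2$ \cite{ZZ}.

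So large in-degree alone does not force many leaves, and one would like to know what exactly prevents them. The usual tools do not answer this.

\begin{itemize}
\item In an undirected graph one takes a small dominating set and joins its components, using at most two new vertices for each component \cite{DM}. In a digraph a single connection may need a constant fraction of all vertices, even when the connectivity is high.

\item The method of \cite{DT} splits a $2$-connected digraph into two acyclic subdigraphs and keeps the better one. It does not profit from higher connectivity, and it determines the optimum only up to a constant factor.

\item Minimum cost out-branchings obey an exact min-max theorem \cite{Edm,Ful}. There one pays for arcs, and the dual solution consists of arc-disjoint cuts. Here one pays once for all arcs leaving a vertex, so a lower bound needs vertex-disjoint cuts.
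\end{itemize}

\noindent{\bf Our Contribution.} Fix a root $r$. Let $\iota$ be the least number of internal vertices other than $r$ in an out-branching rooted at $r$. Let $\nu$ be the largest number of pairwise disjoint vertex sets each of which separates some vertex from $r$. Our main result (Theorem~\ref{main}) is that in every digraph of minimum in-degree $d$,
\[
\nu\ \le\ \iota\ \le\ \nu+\eta_d\,n .
\]
Thus the error is exactly the undirected bound. Without any degree assumption we have $\iota\le\nu+3\gamma$, where $\gamma$ is the domination number. This is a directed form of the inequality of Duchet and Meyniel \cite{DM}.

We deduce a lower bound on the number of leaves in $\kappa$-connected digraphs (Theorem~\ref{conn}) and show that both of its terms are tight (Theorem~\ref{tight}). For Eulerian digraphs the term $\nu$ disappears (Theorem~\ref{euler}). The proofs are algorithmic. They give a $(1+O(\frac{\ln d}{d}))$-approximation for the number of leaves in $2$-connected digraphs, and a constant factor approximation for $\iota$ in digraphs of bounded arboricity.

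The random dominating set, and the way its components are counted, follow the undirected arguments \cite{CWY,Alon23}. Measuring progress by the number of source components is familiar from broadcast problems \cite{CKOZ}. The step that handles directions is Lemma~\ref{cuts}: when there are few source components, almost all cuts in Fulkerson's dual solution are vertex-disjoint. Our results do not improve the worst-case approximation ratio for arbitrary digraphs, and the degree bounds give nothing for very small $d$.

\section{Preliminaries}

Digraphs have no loops or parallel arcs, but may have $2$-cycles. A {\em rooted digraph} $(D,r)$ is a digraph on a set $V$ of $n\ge2$ vertices, all reachable from $r$. Its out-branchings are rooted at $r$. For such an out-branching $T$, let $\iota(T)$ be the number of its internal vertices other than $r$. Put $\iota(D,r)=\min_T\iota(T)$. The maximum number of leaves is then $\ell(D,r)=n-1-\iota(D,r)$.

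We say that $(D,r)$ has {\em minimum in-degree at least $d$} if every vertex other than $r$ and its out-neighbors has at least $d$ in-neighbors.

A {\em cut} is a set $C\subseteq V-r$ such that some vertex of $D-C$ cannot be reached from $r$ in $D-C$. We write $\nu(D,r)$ for the maximum number of pairwise disjoint cuts. Every out-branching has an internal vertex in every cut, so $\nu(D,r)\le\iota(D,r)$. The rooted digraph is {\em $\kappa$-connected} if all its cuts have at least $\kappa$ vertices. A digraph is {\em $\kappa$-strong} if it has more than $\kappa$ vertices and stays strongly connected after the deletion of any $\kappa-1$ of them. It is then $\kappa$-connected for every choice of the root.

A set $S\subseteq V-r$ is {\em dominating} if every vertex outside $S+r$ has an in-neighbor in $S+r$. Let $\gamma(D,r)$ be the least size of such a set. Clearly $\gamma(D,r)\le\iota(D,r)$.

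For $S\subseteq V-r$, let $D_S$ be the spanning subdigraph formed by the arcs with tail in $S+r$. A {\em source component} is a strong component that no arc enters. We denote by $\sigma(S)$ the number of source components of $D_S$ that do not contain $r$.

A family of sets is {\em laminar} if any two members are disjoint or nested. We use the following theorem; see also \cite[Chapter 52]{Sch}.

\begin{proposition}[\cite{Edm,Ful}]\label{fulk}
Let every arc $a$ of a rooted digraph have a cost $c(a)\in\{0,1\}$. The minimum cost of an out-branching equals the maximum size of a laminar family of nonempty subsets of $V-r$ such that every arc $a$ enters at most $c(a)$ members. An optimal out-branching and an optimal family can be found in polynomial time.
\end{proposition}

\section{Combinatorial Bounds on the Number of Leaves}

\subsection{The Min-Max Theorem}

By a {\em chain} we mean a sequence of sets $X_1\subset X_2\subset\cdots\subset X_m$. Its {\em layers} are the sets $Y_j=X_{j+1}\setminus X_j$ for $1\le j<m$.

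\begin{lemma}\label{chains}
Given $S\subseteq V-r$, one can find in polynomial time an out-branching $T$ and a family $\cal F$ of nonempty subsets of $V-r$ such that
\begin{enumerate}
\item[(a)] $\iota(T)\le|S|+|{\cal F}|$;
\item[(b)] every arc enters at most one member of $\cal F$, and no arc of $D_S$ enters any;
\item[(c)] $\cal F$ is partitioned into at most $2\sigma(S)$ chains, and the layers of all these chains are pairwise disjoint.
\end{enumerate}
\end{lemma}
\pf Give cost $0$ to the arcs of $D_S$ and cost $1$ to all other arcs. Let $T$ and $\cal F$ be given by Proposition~\ref{fulk}. Then (b) holds. An internal vertex of $T$ outside $S+r$ is the tail of an arc of $T$ of cost $1$, and there are $|{\cal F}|$ such arcs. This proves (a).

View $\cal F$ as a forest, in which the parent of a member is the smallest member properly containing it. No arc of $D_S$ enters a member $X$, so $X$ contains a source component of $D_S$. This component avoids $r$. The minimal members are pairwise disjoint, and hence there are at most $\sigma(S)$ of them. It follows that at most $\sigma(S)$ members have two or more children.

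Partition $\cal F$ into maximal chains $X_1\subset\cdots\subset X_m$ in which each $X_j$ with $j<m$ is the only child of $X_{j+1}$. The first member of such a chain has no child or at least two children. So there are at most $2\sigma(S)$ chains. Finally, the layer $X_{j+1}\setminus X_j$ consists exactly of the vertices for which $X_{j+1}$ is the smallest member of $\cal F$ containing them. Hence different layers are disjoint. \qed

\begin{lemma}\label{cuts}
Given $S\subseteq V-r$, one can find in polynomial time an out-branching $T$ and pairwise disjoint cuts $C_1,\ldots,C_t$, all disjoint from $S$, such that
\[
\iota(T)\le t+|S|+2\sigma(S).
\]
\end{lemma}
\pf Apply Lemma~\ref{chains}. Consider one of the chains $X_1\subset\cdots\subset X_m$ and an index $j<m$. Let $C$ be the set of tails of the arcs entering $X_j$. By (b), $C$ avoids $S+r$. No vertex of $X_j$ is reachable from $r$ in $D-C$, so $C$ is a cut. An arc entering $X_j$ from outside $X_{j+1}$ would enter both sets, contrary to (b). Therefore $C\subseteq Y_j$.

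By (c), the cuts obtained from all chains and all indices are pairwise disjoint. Each chain gives one cut fewer than it has members, so their number $t$ is at least $|{\cal F}|-2\sigma(S)$. The claim now follows from (a). \qed

It remains to choose a set $S$ for which both $|S|$ and $\sigma(S)$ are small.

\begin{lemma}\label{sample}
Let $(D,r)$ have minimum in-degree at least $d\ge1$, and let $\lambda\ge0$ be a fixed integer. One can find in polynomial time a set $S\subseteq V-r$ with
\[
|S|+\lambda\,\sigma(S)\le\frac{\ln(d+1)+2\lambda}{d+1}\,(n-1).
\]
\end{lemma}
\pf Choose a rational number $p$ with $1-(d+1)^{-1/(d+1)}\le p\le\frac{\ln(d+1)}{d+1}$. Then $(1-p)^{d+1}\le\frac1{d+1}$. Put each vertex of $V-r$ into $S$ independently with probability $p$.

Let $W$ be the set of vertices other than $r$ and its out-neighbors. For each $v\in W$ fix $d$ of its in-neighbors, and let $a_v$ be the number of these that lie in $S$. Define
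\[
f(v)=\begin{cases}
1/(a_v+1)&\mbox{if }v\in S,\\
1&\mbox{if }v\notin S\mbox{ and }a_v=0,\\
0&\mbox{otherwise.}
\end{cases}
\]

We claim that $\sigma(S)\le\sum_{v\in W}f(v)$. Let $Q$ be a source component of $D_S$ avoiding $r$. Then $Q\subseteq W$. Suppose $Q$ contains a vertex $v\notin S$. Since $v$ has no out-arc in $D_S$, we have $Q=\{v\}$, and so $a_v=0$ and $f(v)=1$. Otherwise $Q\subseteq S$. For each $v\in Q$, all in-neighbors of $v$ in $S$ belong to $Q$, so $f(v)\ge1/|Q|$. In both cases $\sum_{v\in Q}f(v)\ge1$, which proves the claim.

The variable $a_v$ is binomial with parameters $d$ and $p$, and is independent of the event $v\in S$. Hence
\[
{\bf E}f(v)=(1-p)^{d+1}+\sum_{i=0}^d\binom di\frac{p^{i+1}(1-p)^{d-i}}{i+1}
=(1-p)^{d+1}+\frac{1-(1-p)^{d+1}}{d+1}\le\frac2{d+1}.
\]
So the expectation of $|S|+\lambda\sum_v f(v)$ is at most the stated bound. After the choices of some vertices have been fixed, the conditional expectation of each $f(v)$ is again an explicit binomial sum. Thus $S$ can be found by the method of conditional expectations. \qed

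\begin{theorem}\label{main}
Let $(D,r)$ be a rooted digraph of order $n$.
\begin{enumerate}
\item[(a)] If $(D,r)$ has minimum in-degree at least $d\ge1$, then
\[
\nu(D,r)\le\iota(D,r)\le\nu(D,r)+\frac{\ln(d+1)+4}{d+1}\,(n-1).
\]
\item[(b)] In every case, $\max\{\nu(D,r),\gamma(D,r)\}\le\iota(D,r)\le\nu(D,r)+3\gamma(D,r)$.
\end{enumerate}
\end{theorem}
\pf The lower bounds were noted in Section 2. For (a), apply Lemma~\ref{cuts} to the set given by Lemma~\ref{sample} with $\lambda=2$.

For (b), let $S$ be dominating. Every vertex outside $S+r$ is entered by an arc of $D_S$ and has no out-arc in $D_S$, so it lies in no source component. Hence $\sigma(S)\le|S|$. Apply Lemma~\ref{cuts} with $|S|=\gamma(D,r)$. \qed

This identifies the digraphs of large in-degree that have few leaves. Suppose that exactly $c$ vertices form cuts on their own. Then $\nu(D,r)\le(n-1+c)/2$, and therefore
\[
\frac{n-1-c}2-\eta_d\,n\ \le\ \ell(D,r)\ \le\ n-1-c .
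\]
For $d\to\infty$, the number of leaves is thus $o(n)$ if and only if all but $o(n)$ vertices are cutvertices.

\subsection{Digraphs of Given Connectivity}

\begin{theorem}\label{conn}
Let $\kappa\ge2$, and let $(D,r)$ be $\kappa$-connected with minimum in-degree at least $d\ge1$. Then
\[
\ell(D,r)\ge\Big(1-\frac1\kappa\Big)\Big(1-\frac{\ln(d+1)+8}{d+1}\Big)(n-1).
\]
\end{theorem}
\pf Take $S$ from Lemma~\ref{sample} with $\lambda=4$ and apply Lemma~\ref{cuts}. The $t$ cuts are disjoint, avoid $S+r$, and have at least $\kappa$ vertices each. So $t\le(n-1-|S|)/\kappa$. Since $2\le4(1-1/\kappa)$, the number of leaves of $T$ is at least
\[
n-1-|S|-t-2\sigma(S)\ge\Big(1-\frac1\kappa\Big)\big(n-1-|S|-4\sigma(S)\big).
\]
The bound of Lemma~\ref{sample} completes the proof. \qed

Both factors in Theorem~\ref{conn} are needed, even for $\kappa$-strong digraphs and even if the root may be chosen freely. To show this we use a random set system, as in \cite{Alon90}.

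\begin{lemma}\label{system}
Let $0<\varepsilon<1$, let $d$ be sufficiently large in terms of $\varepsilon$, and put $\alpha=(1-\varepsilon)\frac{\ln d}d$. For every $N\ge d^3$ there are $d$-element sets $E_1,\ldots,E_N\subseteq\{1,\ldots,N\}$ such that every set of at most $\alpha N$ elements is disjoint from $E_i$ for at least $2\alpha N$ indices $i$.
\end{lemma}
\pf Choose the sets $E_i$ independently and uniformly. A fixed set $I$ with $|I|\le\alpha N$ misses $E_i$ with probability at least
\[
(1-\alpha-d/N)^d\ \ge\ q:=\tfrac12d^{-1+\varepsilon}.
\]
By Chernoff's bound, the probability that $I$ misses fewer than $qN/2$ of the sets is at most $e^{-qN/8}$. There are at most $(e/\alpha)^{\alpha N}=e^{O(N\ln^2d/d)}$ choices of $I$. For large $d$ this number is smaller than $e^{qN/8}$, and also $q/2\ge2\alpha$. \qed

\begin{theorem}\label{tight}
For every $0<\varepsilon<1$ there is $d_0$ with the following property. For all $d\ge d_0$ and $2\le\kappa\le d$ there are arbitrarily large $\kappa$-strong digraphs $D$, with all in-degrees at least $d$, such that
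\[
\ell_s(D)\le\Big(1-\frac1\kappa\Big)\Big(1-(1-\varepsilon)\frac{\ln d}d\Big)|V(D)|.
\]
\end{theorem}
\pf Apply Lemma~\ref{system} with $\varepsilon/2$ in place of $\varepsilon$, obtaining $\alpha$ and the sets $E_i$ for a large $N$. Let $b$ and $m$ be large integers.

A {\em lane} is a directed path on $bN$ vertices, divided into consecutive blocks $Q_1,\ldots,Q_b$ of size $N$, together with the following backward arcs. For $j<b$, the $i$th vertex of $Q_j$ receives arcs from the vertices of $Q_{j+1}$ indexed by $E_i$.

A {\em gadget} consists of $\kappa$ lanes and a {\em hub}, which is a complete digraph on $d+1$ vertices. The last vertex of each lane sends arcs to the whole hub. Each hub vertex sends arcs to all vertices in the last block of each lane.

The digraph $D$ consists of $m$ gadgets and a further complete digraph $Z$ on $d+1$ vertices. Each vertex of $Z$ sends an arc to the first vertex of every lane. Each vertex outside $Z$ sends arcs to all of $Z$. All in-degrees are at least $d$.

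To see that $D$ is $\kappa$-strong, delete at most $\kappa-1$ vertices. Some vertex $z\in Z$ survives, and every other surviving vertex sends an arc to it. In each gadget some lane is intact, so $z$ reaches all surviving hub vertices. Through them it reaches the last blocks of all lanes. Every vertex of $Q_j$ with $j<b$ keeps an in-neighbor in $Q_{j+1}$, because $d\ge\kappa$. So $z$ reaches all surviving vertices.

Now let $T$ be any out-branching of $D$, and consider a gadget not containing its root. Take a path in $T$ from the root to the hub of this gadget which meets the hub only in its last vertex. It arrives from the last vertex of some lane, and it entered that lane for the last time at the first vertex. Inside a lane no arc moves forward by more than one position. Hence the path contains the whole lane, and all $bN$ vertices of this lane are internal.

Consider any other lane of the gadget, and let $I_j$ be the set of internal vertices in its block $Q_j$. Let $j<b$ and suppose that $|I_{j+1}|\le\alpha N$. Then at least $2\alpha N$ vertices of $Q_j$ have no in-neighbor in $I_{j+1}$. Except possibly for the first vertex of $Q_j$, each of them has as its parent the preceding vertex of $Q_j$. So for every $j<b$,
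\[
|I_{j+1}|>\alpha N\quad\mbox{or}\quad|I_j|\ge2\alpha N-1 .
\]
Charge $\alpha N-1$ to $Q_{j+1}$ in the first case and to $Q_j$ otherwise. A block charged twice satisfies the second inequality, so no block $Q_j$ is charged more than $|I_j|$ in total. Thus the lane has at least $(b-1)(\alpha N-1)$ internal vertices.

Altogether $T$ has at least $(m-1)\big(bN+(\kappa-1)(b-1)(\alpha N-1)\big)$ internal vertices, while $|V(D)|=m\kappa bN+(m+1)(d+1)$. As $N,b,m\to\infty$, the ratio of these two numbers tends to $\frac1\kappa+(1-\frac1\kappa)\alpha$. Since $\alpha>(1-\varepsilon)\frac{\ln d}d$, the theorem follows. \qed

For $\kappa=d$ and any root, these digraphs have $\nu\le n/d$ and $\iota\ge(1-\varepsilon)\frac{\ln d}dn-1$. So the error term in Theorem~\ref{main}(a) is asymptotically best possible.

\subsection{Eulerian Digraphs}

A digraph is {\em Eulerian} if each vertex has equal in-degree and out-degree. This class contains all regular digraphs, and all undirected graphs with their edges replaced by $2$-cycles. A connected Eulerian digraph is strong. Here no further connectivity is needed.

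\begin{theorem}\label{euler}
Let $D$ be a connected Eulerian digraph of order $n$ with all in-degrees at least $d\ge1$. Then for every vertex $r$,
\[
\iota(D,r)\le\frac{\ln(d+1)+15}{d+1}\,(n-1).
\]
\end{theorem}
\pf Take $S$ from Lemma~\ref{sample} with $\lambda=6$ and apply Lemma~\ref{chains}. Consider one of the chains $X_1\subset\cdots\subset X_m$ and an index $j$ with $2\le j\le m-2$.

By (b), an arc entering $X_j$ enters neither $X_{j+1}$ nor $X_{j-1}$. So it goes from $Y_j$ to $Y_{j-1}$, and at most $|Y_j||Y_{j-1}|$ arcs enter $X_j$. As $D$ is Eulerian, equally many arcs leave $X_j$. We now count the arcs with head in $Y_j$.
\begin{itemize}
\item At most $|Y_j||Y_{j-1}|$ of them have their tail in $X_j$, since these arcs leave $X_j$.
\item At most $|Y_j|(|Y_j|-1)$ have their tail in $Y_j$.
\item The others enter $X_{j+1}$, so their tails are in $Y_{j+1}$. There are at most $|Y_j||Y_{j+1}|$ of them.
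\end{itemize}
The total is at least $d|Y_j|$, and $Y_j$ is nonempty. Hence $|Y_{j-1}|+|Y_j|+|Y_{j+1}|\ge d+1$. Summing over $j$ gives $m\le3+\frac3{d+1}\sum_j|Y_j|$.

By (c), it follows that $|{\cal F}|\le6\sigma(S)+3(n-1)/(d+1)$. By (a) and the choice of $S$, we get the stated bound. \qed

\section{Approximation Algorithms}

The algorithm behind Theorem~\ref{main} selects a set $S$ and then solves one minimum cost out-branching problem. It also returns disjoint cuts, which certify the quality of its answer.

\begin{theorem}\label{algo}
Given a rooted digraph $(D,r)$ of minimum in-degree at least $d\ge1$, one can find in deterministic polynomial time an out-branching with at least $\ell(D,r)-\eta_d(n-1)$ leaves. If $(D,r)$ is $2$-connected, this out-branching has at least $(1-4\eta_d)\,\ell(D,r)$ leaves.
\end{theorem}
\pf Lemmas~\ref{cuts} and~\ref{sample}, with $\lambda=2$, give an out-branching $T$ and $t$ disjoint cuts such that
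\[
\iota(T)\le t+\eta_d(n-1)\le\iota(D,r)+\eta_d(n-1).
\]
This is the first claim. For the second we may assume $\eta_d<1/4$. Theorem~\ref{conn} gives $\ell(D,r)\ge\frac12(1-2\eta_d)(n-1)\ge(n-1)/4$. Hence $\eta_d(n-1)\le4\eta_d\,\ell(D,r)$. \qed

By trying all possible roots, we can also compute $\ell_s(D)$ up to an additive error of $\eta_dn$ whenever all in-degrees of $D$ are at least $d$.

We turn to minimizing the number of internal vertices, which is the directed version of {\sc Connected Dominating Set}. Up to a constant factor, it reduces to plain domination.

\begin{theorem}\label{sparse}
Given $(D,r)$ and a dominating set of size at most $\beta\gamma(D,r)$, one can find in polynomial time an out-branching $T$ with $\iota(T)\le(3\beta+1)\,\iota(D,r)$. In particular, $\iota(D,r)$ can be approximated within a factor $9a+1$ if the underlying graph of $D$ has arboricity at most $a$.
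\end{theorem}
\pf For the given set $S$ we have $\sigma(S)\le|S|$, as in Theorem~\ref{main}(b). Lemma~\ref{cuts} then gives $\iota(T)\le\nu(D,r)+3\beta\gamma(D,r)$. Both $\nu(D,r)$ and $\gamma(D,r)$ are at most $\iota(D,r)$.

For the second claim we show that $\beta=3a$ can be achieved. The argument is that of Bansal and Umboh \cite{BU}. Let $W$ be as in Lemma~\ref{sample}. Find $x\ge0$ on $V-r$ of minimum total weight such that, for every $u\in W$, the vertex $u$ and its in-neighbors have total weight at least $1$. Then $\sum_vx_v\le\gamma(D,r)$. Let $H=\{v:x_v\ge\frac1{3a}\}$, and let $U$ be the set of vertices of $W\setminus H$ with no in-neighbor in $H$. The set $H\cup U$ is dominating, and $|H|\le3a\sum_{v\in H}x_v$.

Assign every edge of the underlying graph to one of its ends, so that each vertex is assigned at most $a$ edges. Let $u\in U$. The vertex $u$, together with those in-neighbors whose edge to $u$ is assigned to $u$, has weight at most $\frac{a+1}{3a}\le\frac23$. So the remaining in-neighbors of $u$ have weight at least $\frac13$. They lie outside $H$, and each vertex plays this role for at most $a$ vertices $u$. Hence $|U|\le3a\sum_{v\notin H}x_v$, and $|H\cup U|\le3a\,\gamma(D,r)$. \qed

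\section{Concluding Remarks and Open Problems}

Up to an error of $\eta_dn$, the least number of internal vertices of an out-branching is the largest number of disjoint cuts. This settles the extremal problem asymptotically for every connectivity $\kappa\ge2$ when the minimum in-degree is large. The exact constants for small in-degrees are not determined by our method. It would be interesting to find them for $2$-connected and $3$-connected digraphs of minimum in-degree $3$.

The main algorithmic question remains open: does the number of leaves admit a $2$-approximation in all digraphs? An out-branching with $q$ vertices of out-degree one has at least $(n-q+1)/2$ leaves. It would therefore be enough to find, in polynomial time, an out-branching with $q\le\iota(D,r)+2$. We do not know whether this is possible.

\begin{thebibliography}{99}

\bibitem{Alon90} N. Alon, Transversal numbers of uniform hypergraphs. {\em Graphs Combin.} 6 (1990), 1--4.

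\bibitem{Alon23} N. Alon, Spanning trees with few non-leaves. {\em Israel J. Math.} 256 (2023), 9--20.

\bibitem{AFGKS} N. Alon, F.V. Fomin, G. Gutin, M. Krivelevich and S. Saurabh, Parameterized algorithms for directed maximum leaf problems. {\em Proc. ICALP 2007}, LNCS 4596, 352--362.

\bibitem{AFGKS2} N. Alon, F.V. Fomin, G. Gutin, M. Krivelevich and S. Saurabh, Spanning directed trees with many leaves. {\em SIAM J. Discrete Math.} 23 (2009), 466--476.

\bibitem{BU} N. Bansal and S.W. Umboh, Tight approximation bounds for dominating set on graphs of bounded arboricity. {\em Inform. Process. Lett.} 122 (2017), 21--24.

\bibitem{BD} P. Bonsma and F. Dorn, Tight bounds and faster algorithms for directed max-leaf problems. arXiv:0804.2032.

\bibitem{CKOZ} G. C\u{a}linescu, S. Kapoor, A. Olshevsky and A. Zelikovsky, Network lifetime and power assignment in ad hoc wireless networks. {\em Proc. ESA 2003}.

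\bibitem{CWY} Y. Caro, D.B. West and R. Yuster, Connected domination and spanning trees with many leaves. {\em SIAM J. Discrete Math.} 13 (2000), 202--211.

\bibitem{DT} J. Daligault and S. Thomass\'e, On finding directed trees with many leaves. {\em Proc. IWPEC 2009}; arXiv:0904.2658.

\bibitem{DM} P. Duchet and H. Meyniel, On Hadwiger's number and the stability number. {\em Ann. Discrete Math.} 13 (1982), 71--73.

\bibitem{Edm} J. Edmonds, Optimum branchings. {\em J. Res. Nat. Bur. Standards} 71B (1967), 233--240.

\bibitem{Ful} D.R. Fulkerson, Packing rooted directed cuts in a weighted directed graph. {\em Math. Programming} 6 (1974), 1--13.

\bibitem{GW} J.R. Griggs and M. Wu, Spanning trees in graphs of minimum degree 4 or 5. {\em Discrete Math.} 104 (1992), 167--183.

\bibitem{Jah} S. Jahanbekam, Spanning trees with many leaves in graphs of minimum degree at least 7. arXiv:2609.30354.

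\bibitem{KW} D.J. Kleitman and D.B. West, Spanning trees with many leaves. {\em SIAM J. Discrete Math.} 4 (1991), 99--106.

\bibitem{KPSXZ} M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi, After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668.

\bibitem{Sch} A. Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{ZZ} Z. Zhang and A. Zhang, Improved approximation algorithms for two spanning tree problems. arXiv:2612.16418.

\end{thebibliography}

\end{document}
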